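# Dense orbits at prescribed times, in discrete and continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bounds on the norms of an operator semigroup allow all of its nonzero orbits to be dense along a given set of times. A simple necessary condition turns out to be sufficient, both for operators on $\ell^1$ and for strongly continuous semigroups on $L^1$.

## 0. Introduction

In this paper we find exactly how slowly a linear dynamical system may grow if all of its nonzero orbits are to be dense along a set of times given in advance. The first operators on Banach spaces without nontrivial closed invariant subspaces are due to Enflo [E] and Read (see [R1]). Read [R2] went on to construct an operator on $\ell^1$ all of whose nonzero orbits are dense, and Grivaux and Roginskaya [GR] extended this to a large class of non-reflexive spaces. Very recently both kinds of examples were found on Hilbert space ([Cl], [H1]; see also [H3] for one-parameter semigroups). With existence settled, one may ask how tame such a system can be.

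Let $G$ be $\mathbb Z$ or $\mathbb R$, and let $G_+=\{t\in G:t\ge0\}$. By a *semigroup* we mean a family $(T_t)_{t\in G_+}$ of bounded operators on a real or complex Banach space, with $T_0=I$ and $T_{s+t}=T_sT_t$, which is strongly continuous if $G=\mathbb R$. For $\Lambda\subseteq G_+$, the *$\Lambda$-orbit* of a vector $x$ is $\{T_tx:t\in\Lambda\}$. A *weight* is a function $\pi\colon G_+\to(0,\infty)$ that is bounded on bounded sets and satisfies $\pi(0)=1$ and $\pi(s+t)\le\pi(s)\pi(t)$. Bounds on the norms $\|T_t\|$ propagate by multiplication, so it is natural to prescribe them in the form $\|T_t\|\le\pi(t)$.

Suppose that such a semigroup, on a nonzero space, has a dense $\Lambda$-orbit. Clearly $\pi$ must be unbounded on $\Lambda$. A little more is true. If $\pi$ were bounded on $\Lambda+r$, then $T_r$ would map a dense set to a bounded one. This would give $T_r=0$, and all orbits would be bounded. Thus
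$$\sup_{t\in\Lambda}\pi(t+r)=\infty\quad\text{for every } r\in G_+. \tag{0.1}$$
We call $\Lambda$ *admissible* for $\pi$ if (0.1) holds.

The converse is much less clear. The strongest results known to us are those of [H2], where operators on $\ell^2$ with prescribed power bounds and with all nonzero orbits dense are constructed. For a prescribed set of exponents, the hypothesis used there also involves the dilates of $\Lambda$:
$$\sup_{t\in\Lambda}\pi(qt+r)=\infty\quad\text{for all integers } q\ge1,\ r\ge0. \tag{0.2}$$
It is shown in [H2] that the case $q=1$, which is (0.1), is necessary (Theorem F(a)), and that the cases $q\ge2$ are not (Theorem G). In the latter theorem, however, the set of exponents is constructed together with the operator. Whether (0.1) suffices for a set given in advance is left open there (Remark 11.6).

We show that on $\ell^1$ it does, and that the same is true in continuous time. Below, $L^1(G_+)$ is $\ell^1$ or $L^1[0,\infty)$, real or complex, with its usual norm.

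**Theorem 0.1.** *For a weight $\pi$ and a set $\Lambda\subseteq G_+$ the following are equivalent.*

*(i) $\Lambda$ is admissible for $\pi$.*

*(ii) On some nonzero Banach space there is a semigroup with $\|T_t\|\le\pi(t)$ for all $t$ that has a dense $\Lambda$-orbit.*

*(iii) On $L^1(G_+)$ there is a semigroup with $\|T_t\|\le\pi(t)$ for all $t$ for which the $\Lambda$-orbit of every nonzero vector is dense.*

So, as far as growth is concerned, making all nonzero orbits dense costs no more than making one orbit dense. We have just seen that (ii) implies (i), and (iii) obviously implies (ii). The remaining implication is a special case of the next theorem.

**Theorem 0.2.** *Let $\pi$ be a weight and let $\mathcal L$ be a nonempty countable family of sets admissible for $\pi$. Then there is a semigroup on $L^1(G_+)$ with $\|T_t\|\le\pi(t)$ for all $t$, such that the $\Lambda$-orbit of $x$ is dense for every $\Lambda\in\mathcal L$ and every $x\ne0$.*

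Our proof relies on the additivity of the $L^1$-norm. We do not decide whether (0.1) is also sufficient on Hilbert space.

The general plan of the construction is Read's ([R1], [R2]; see [GR] for a detailed account). The semigroup is translation on the half-line, equipped with a new norm. Long "lay-off" intervals, which we call ramps, alternate with short "working" intervals, which we call slots. Some slots return a translated vector to its original position, and others implement a finite net of multipliers found by compactness. The use of modified projections, and the alternative in Lemma 4.2, also go back to Read. We depart from this scheme in three places.

- The norm on a ramp is modelled on $\pi$ itself. This gives the bound $\|T_t\|\le\pi(t)$ with no loss.
- In Read's scheme, a time $c$ at which a multiplier is implemented comes with further working intervals at $2c,3c,\dots$. We arrange instead that the product of any two multipliers of a net vanishes on the part of the space already built. Nothing then has to happen at the multiples of $c$, and this is why (0.1) is enough.
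- In continuous time the initial segments of the space are infinite-dimensional. We recover compactness by passing to primitives and by averaging over a short piece of the orbit, and we divide by means of Titchmarsh's convolution theorem.

Sections 1–4 contain the proof of Theorem 0.2. In Section 5 we derive the following consequences.

∘ In 5.1 we treat arbitrary bounds $\|T^n\|\le B_n$, and show that any unbounded set of times is compatible with arbitrarily slow growth.

∘ In 5.2 we characterize the pairs $(E,\Lambda)$ for which a semigroup can be bounded on $E$ and have dense $\Lambda$-orbits. This gives explicit examples in which (0.2) fails for every $q\ge2$.

∘ In 5.3 we obtain, under any unbounded weight, a semigroup none of whose operators $T_\tau$, $\tau>0$, has a nontrivial closed invariant subset.

## 1. A lemma on weights and a lemma on convolutions

Throughout Sections 1–4 we fix $\pi$ and $\mathcal L$ as in Theorem 0.2. Then $\pi\ge1$, since a weight with $\pi(t)\le1$ for some $t>0$ is bounded.

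All intervals are taken in $G$, and for $G=\mathbb Z$ integrals are sums. Let $D$ be the space of integrable functions on $G$ that vanish outside a bounded subset of $G_+$, and let $D[a,b)$ consist of those that vanish outside $[a,b)$. We put
$$S_tf(s)=f(s-t),\qquad R_bf=1_{[0,b)}f,\qquad \mathbf 1=1_{G_+}.$$
Functions are regarded as measures when convenient, and $\|\cdot\|_1$ is the total variation norm. Convolution with a measure $p$ on $G_+$ commutes with $S_t$, and $R_b(p*f)=R_b(p*R_bf)$.

### 1.1. Slowing down a weight

For $b\in G$, $b\ge1$, define
$$\pi_{[b]}(t)=\inf_{u\in[0,t]}\pi(t-u)\,2^{u/(2b)}.$$

**Lemma 1.1.** *(a) $\pi_{[b]}$ is a measurable weight, $\pi_{[b]}\le2$ on $[0,2b]$, and $1\le\pi_{[b']}\le\pi_{[b]}\le\pi$ for $b\le b'$.*

*(b) If $\Lambda$ is admissible and $C>0$, there are arbitrarily large $c\in\Lambda$ such that $\pi_{[b]}\ge C$ on $[c,c+b]$.*

**Proof.** The function $2^{-t/(2b)}\pi_{[b]}(t)=\inf_{v\in[0,t]}2^{-v/(2b)}\pi(v)$ is nonincreasing, so $\pi_{[b]}$ is measurable. The rest of (a) is immediate from the definition.

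To prove (b), take $U>0$ with $2^{U/(2b)}\ge C$, and let $C'=\sup_{[0,b+U]}\pi$. By (0.1) and the local boundedness of $\pi$, there are arbitrarily large $c\in\Lambda$ with $\pi(c+b)\ge CC'$. Let $s\in[c,c+b]$ and $u\in[0,s]$. If $u\ge U$, then $2^{u/(2b)}\ge C$. If $u<U$, then
$$CC'\le\pi(s-u)\,\pi(c+b-s+u)\le C'\pi(s-u).$$
In both cases $\pi(s-u)2^{u/(2b)}\ge C$. ∎

### 1.2. Approximate division

We will use Titchmarsh's theorem [T]: if $\varphi,Y\in L^1(0,A)$ and $\varphi*Y=0$ a.e. on $(0,A)$, then there are $A_1,A_2\ge0$ with $A_1+A_2\ge A$ such that $\varphi=0$ a.e. on $(0,A_1)$ and $Y=0$ a.e. on $(0,A_2)$. Its use to describe translation invariant subspaces, as in the proof below, is classical (see [Do]).

**Lemma 1.2.** *Let $0<b\le a<h$ be elements of $G$, let $\mu,\delta,\varepsilon>0$, and let $g\in D[a,h)$. There is a finite set $P\subset D[a-b,h)$ with the following property. If*
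$$y\in D[0,h),\qquad\|y\|_1\le\mu,\qquad\|R_b(\mathbf 1*y)\|_1\ge\delta,$$
*then $\|R_h(p*y)-g\|_1<\varepsilon$ for some $p\in P$.*

**Proof.** Let $\mathcal Y$ be the $L^1$-closure of the set of functions $R_h(\mathbf 1*y)$ with $y$ as above. These functions are uniformly bounded and have uniformly bounded variation, so $\mathcal Y$ is compact. Every $Y\in\mathcal Y$ satisfies $R_bY\ne0$. We claim that for every such $Y$ the function $g$ lies in the closure of
$$\{R_h(q*Y):q\in D[a-b,h)\}.$$

If $G=\mathbb Z$, let $d<b$ be the first point at which $Y$ is nonzero. The functions $R_hS_nY$, $a-d\le n<h-d$, form a triangular basis of $D[a,h)$, and the claim follows.

If $G=\mathbb R$, let $\psi\in L^\infty[0,h)$ annihilate all the functions $R_h(q*Y)$, and put $\varphi(s)=\psi(h-s)$. Since
$$\int_0^h\psi\cdot(q*Y)=\int q(s)\,(\varphi*Y)(h-s)\,ds,$$
we have $\varphi*Y=0$ a.e. on $(0,h-a+b)$. By Titchmarsh's theorem, $\varphi=0$ a.e. on $(0,h-a)$. Thus $\psi$ vanishes on $(a,h)$ and annihilates $g$. The claim follows from the Hahn–Banach theorem.

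For fixed $q$, the condition $\|R_h(q*Y)-g\|_1<\varepsilon$ is open in $Y$. So finitely many $q$ serve for all of $\mathcal Y$. Let $P$ consist of the corresponding functions $p=R_h(\mathbf 1*q)$. They belong to $D[a-b,h)$, and $R_h(p*y)=R_h\bigl(q*R_h(\mathbf 1*y)\bigr)$. ∎

## 2. The space and the semigroup

### 2.1. Blocks

We will cut $G_+$ into *blocks* $[b_j,b_{j+1})$, $j\ge0$, and define a norm $\|\cdot\|$ on $D$ one block at a time. Block $j$ consists of a *ramp* $[b_j,c_j)$ and a *slot* $[c_j,b_{j+1})$. We write $\pi_j=\pi_{[b_j]}$ for $j\ge1$. The construction involves some free choices, which will be specified in Section 3; the results of this section hold however they are made.

Block $0$ has no slot. We put $b_0=0$, $c_0=b_1=1$, $\pi_0=W_0=\pi_1$, $m_0=1$, and $\|f\|=\int W_0|f|$ for $f\in D[0,1)$.

Let $j\ge1$, and assume that $\|\cdot\|$ has been defined on $D[0,b_j)$ and is equivalent there to $\|\cdot\|_1$. A *profile of index $j$* is a pair $(p,\sigma)$, where $p$ is a finite measure on $[0,b_j)$, and $\sigma\colon[0,b_j)\to(0,1]$ is nonincreasing and bounded away from $0$. We make four choices, in this order.

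1. Choose a finite, possibly empty, set $\Pi_j$ of profiles of index $j$.

2. Choose $m_j\ge\max\{2^{j+1},m_{j-1}\}$ so large that
$$m_j^{-1}\|f\|_1\le\|f\|\le m_j\|f\|_1\quad\text{for } f\in D[0,b_j), \tag{2.1}$$
and that $\|p\|_1\le m_j$ and $\sigma\ge1/m_j$ for all $(p,\sigma)\in\Pi_1\cup\dots\cup\Pi_j$. Put $W_j=m_j^{-10}\pi_j$.

3. Choose an index $\beta(j)\le j$ and a profile $(p_j,\sigma_j)\in\Pi_{\beta(j)}$. Put $\ell_j=b_{\beta(j)}$.

4. Choose $c_j\ge3b_j$ in one of the sets of $\mathcal L$, so that $W_j\ge m_j^{10}$ on $[c_j,c_j+b_j]$. This is possible by Lemma 1.1(b). Put $b_{j+1}=c_j+\ell_j$.

For $u\in D$ let
$$J_ju=S_{c_j}u-p_j*u.$$
If $u\in D[0,\ell_j)$, then $p_j*u\in D[0,2\ell_j)\subseteq D[0,c_j)$. So every $f\in D[0,b_{j+1})$ can be written uniquely as $f=f'+r+J_ju$, with $f'\in D[0,b_j)$, $r\in D[b_j,c_j)$ and $u\in D[0,\ell_j)$. We define
$$\|f\|=\|f'\|+\int W_j|r|+\int\sigma_j|u|.$$
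This norm extends the previous one and is equivalent to $\|\cdot\|_1$ on $D[0,b_{j+1})$, which completes the step. Note that the functions $\pi_j$ and $W_j$ are nonincreasing in $j$.

We call the elements of $D[b_j,c_j)$ *ramp vectors*, and the functions $J_ju$ with $u\in D[0,\ell_j)$ *slot vectors*, of block $j$. Let $X$ be the completion of $(D,\|\cdot\|)$. Every $x\in X$ has a unique expansion
$$x=\sum_{j\ge0}r_j(x)+\sum_{j\ge1}J_ju_j(x)$$
into such vectors, and $\|x\|$ is the sum of the norms of the terms. The map
$$x\mapsto\sum_{j\ge0} W_jr_j(x)+\sum_{j\ge1} S_{c_j}\bigl(\sigma_ju_j(x)\bigr)$$
is an isometry of $X$ onto $L^1(G_+)$. To estimate the norm of a linear map on $X$, it suffices to estimate it on ramp vectors and on slot vectors.

We write $P_jx\in D[0,b_j)$ for the sum of the terms that belong to the blocks $0,\dots,j-1$. Then $P_jx\to x$ as $j\to\infty$.

### 2.2. The growth bound

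**Proposition 2.1.** *For every $t\in G_+$,*
$$\|S_tx\|\le\begin{cases}\pi_j(t)\|x\|&\text{if $x$ is a ramp vector of block $j$,}\\ \pi_{\beta(j)}(t)\|x\|&\text{if $x$ is a slot vector of block $j$.}\end{cases}$$
*The operators $S_t$ extend to a semigroup $(T_t)$ on $X$ with $\|T_t\|\le\pi(t)$.*

**Lemma 2.2.** *(a) $\|S_{c_j}u\|\le2m_j^2\|u\|_1$ for $j\ge1$ and $u\in D[0,\ell_j)$.*

*(b) If $f\in D$ vanishes on $[0,b_j)$, then $\|f\|\le\int W_j|f|$.*

*(c) If $j\ge1$, $f\in D[0,2b_j)$, and $S_tf$ vanishes on $[0,b_j)$, then $\|S_tf\|\le2m_j^{-10}\pi_j(t)\|f\|_1$. In particular,*
$$\|f\|\le2m_j^{-10}\|f\|_1\quad\text{for } f\in D[b_j,2b_j). \tag{2.2}$$

**Proof.** (a) We have $S_{c_j}u=J_ju+p_j*u$ and $\|J_ju\|\le\|u\|_1$. The function $p_j*u$ lies in $D[0,2b_j)$. The interval $[b_j,2b_j)$ is part of ramp $j$, and $W_j\le1$ on it. Together with (2.1) this gives $\|p_j*u\|\le m_j^2\|u\|_1$.

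(b) Split $f$ according to the ramps and slots of the blocks $i\ge j$. A piece $f'$ supported in ramp $i$ has norm $\int W_i|f'|$. By (a), a piece $f'$ supported in slot $i$ has norm at most $2m_i^2\|f'\|_1$, which is at most $\int W_i|f'|$ by the choice of $c_i$. It remains to recall that $W_i\le W_j$.

(c) Apply (b), and use $W_j(s+t)\le m_j^{-10}\pi_j(s)\pi_j(t)\le2m_j^{-10}\pi_j(t)$ for $s\le2b_j$. ∎

**Proof of Proposition 2.1.** For a ramp vector $x$ of block $j$, Lemma 2.2(b) gives
$$\|S_tx\|\le\int W_j(s+t)|x(s)|\,ds\le\pi_j(t)\|x\|.$$

Now let $x=J_ju$ be a slot vector and let $\beta=\beta(j)$. Write $u=u'+u''$, where $u'$ is the restriction of $u$ to $\{s:s+t<\ell_j\}$. Then $S_tJ_ju'=J_jS_tu'$ is a slot vector. Its norm is at most $\int\sigma_j|u'|$, since $\sigma_j$ is nonincreasing. Next,
$$S_tJ_ju''=S_t(S_{c_j}u'')-S_t(p_j*u'').$$
Lemma 2.2(c) applies to the first term with the index $j+1$, and to the second term with the index $\beta$. Hence
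$$\|S_tJ_ju''\|\le2m_\beta^{-10}\pi_\beta(t)(1+m_\beta)\|u''\|_1\le\pi_\beta(t)\int\sigma_j|u''|.$$
Adding the two estimates and using $\pi_\beta\ge1$, we get $\|S_tx\|\le\pi_\beta(t)\|x\|$.

Thus $\|S_tf\|\le\pi(t)\|f\|$ for all $f\in D$. If $G=\mathbb R$, then $t\mapsto S_tf$ is continuous in $X$ for $f\in D$, by (2.1). Since $\pi$ is locally bounded, $(T_t)$ is strongly continuous. ∎

## 3. Returning and steering

### 3.1. The choice of profiles

Fix a sequence $\Lambda_1,\Lambda_2,\dots$ of members of $\mathcal L$ in which every member occurs infinitely often. Fix also $g_1,g_2,\ldots\in D$ such that, for every positive integer $A$, those $g_n$ that lie in $D[0,A)$ are $L^1$-dense there. By (2.1), the $g_n$ will be dense in $X$.

The blocks $j\ge1$ are grouped into consecutive *rounds* $N=1,2,\dots$. Let $\nu_N$ be the first block of round $N$, and let $V_N=b_{\nu_N}$. The set $\Pi_{\nu_N}$ consists of the single profile $(\delta_0,1/N)$, where $\delta_0$ is the unit mass at $0$. A block $i$ that uses the profile $(\delta_0,1/k)\in\Pi_{\nu_k}$ is called a *return block of level $k$*. For such a block,
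$$\|S_{c_i}u-u\|=\|J_iu\|=\|u\|_1/k\quad\text{for } u\in D[0,V_k). \tag{3.1}$$

Round $N$ is divided into the *stages* $(N,N),(N,N-1),\dots,(N,1)$, in this order. In stage $(N,k)$ all the numbers $c_i$ are taken from $\Lambda_k$. The first block $j$ of this stage is a return block of level $k$. Once it is built, we put
$$b=b_j,\qquad a=c_j,\qquad h=b_{j+1}=a+V_k,\qquad m=m_j.$$
Note that $m\ge2^N$ and $V_k\le V_N\le b$. Since $a\ge3b$, we have
$$2(a-b)\ge h. \tag{3.2}$$
Choose $\mu\ge m$ such that $\mu^{-1}\|f\|_1\le\|f\|\le\mu\|f\|_1$ on $D[0,h)$, and let
$$K=\bigl\{y\in D[0,h):\ \|y\|_1\le\mu,\ \ \|R_b(\mathbf 1*y)\|_1\ge m^{-5}\bigr\}.$$

By Lemma 1.2 there is a nonempty finite set $P\subset D[a-b,h)$ with the following property. For every $y\in K$ and every $n\le N$ with $g_n\in D[0,V_k)$, some $p\in P$ satisfies
$$\|R_h(p*y)-S_ag_n\|_1\le\frac1{N\mu}. \tag{3.3}$$
Since $a-b>0$, we can find $\lambda>0$ such that
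$$\int e^{-\lambda s}|p(s)|\,ds\le1\quad\text{for all } p\in P. \tag{3.4}$$
We put $\sigma(s)=e^{-\lambda s}/(N\mu)$ and $\Pi_{j+1}=\{(p,\sigma):p\in P\}$, and we take $m_{j+1}\ge\mu$.

The stage ends with $|P|$ *steering blocks* $j+1,\dots,j+|P|$, which use the profiles of $\Pi_{j+1}$, one each. These profiles are not used again. All sets $\Pi_i$ not mentioned above are empty. This completes the construction of $X$ and $(T_t)$.

### 3.2. The semigroup at the steering times

Fix a stage $(N,k)$ and keep the notation of 3.1. Let $I$ be the set of return blocks $i>j$ of level at most $N$, and define
$$Qx=P_{j+1}x-\sum_{i\in I}u_i(x)\in D[0,h),\qquad x\in X.$$
By (3.1) the series converges in $L^1$, and $\|Qx\|_1\le\mu\|x\|$. Observe that a block $n>j$ is of exactly one of three kinds: it belongs to $I$; it is a steering block of the present stage; or $\beta(n)$ lies beyond the present stage.

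**Proposition 3.1.** *For every steering block $i$ of the stage and every $x\in X$,*
$$\|T_{c_i}x-S_{c_i}Qx\|\le2\|x-P_{j+1}x\|.$$

**Proof.** We may assume that $x$ is a ramp vector or a slot vector of a single block $n$. If $n\le j$, then $Qx=x$ and there is nothing to prove. Let $n>j$ and $t=c_i$; we have to bound the left-hand side by $2\|x\|$. Recall that $b_{i+1}=t+h$.

*Case 1: $x$ is a ramp vector with $n>i$, or a slot vector with $\beta(n)>i$.* Then $Qx=0$. Since $\pi_{i+1}(t)\le2$, Proposition 2.1 gives $\|S_tx\|\le2\|x\|$.

*Case 2: $x$ is a ramp vector with $n\le i$.* Then $Qx=0$ and $x\in D[h,t)$, so $S_tx\in D[b_{i+1},2b_{i+1})$. By (2.2) and (2.1), $\|S_tx\|\le2m_{i+1}^{-9}\|x\|\le\|x\|$.

*Case 3: $x=J_nu$ with $n\in I$.* Then $x=S_{c_n}u-u$ and $Qx=-u$, so $S_tx-S_tQx=S_{c_n+t}u$. Since $\ell_n\le t\le b_n$, this function lies in $D[b_{n+1},2b_{n+1})$. By (2.2) its norm is at most $2m_{n+1}^{-10}\|u\|_1\le\|x\|$.

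*Case 4: $x=J_nu$, where $n$ is a steering block of the present stage.* Then $Qx=0$. Write $p_n*u=v'+v''$ with $v'\in D[a-b,h)$ and $v''\in D[h,2h)$. Using $S_tv'=J_iv'+p_i*v'$, we obtain
$$S_tx=S_{c_i+c_n}u-S_{c_i}v''-p_i*v'-J_iv'.$$
Let $e=\max\{i,n\}$. The first three terms lie, respectively, in
$$D[b_{e+1},2b_{e+1}),\qquad D[b_{i+1},2b_{i+1}),\qquad D[b_{j+1},2b_{j+1}).$$
For the third term this follows from (3.2), because both $p_i$ and $v'$ vanish on $[0,a-b)$. Each of the three has $L^1$-norm at most $m_{j+1}^2\|u\|_1\le m_{j+1}^3\|x\|$. By (2.2), the sum of their norms is at most $6m_{j+1}^{-7}\|x\|\le\|x\|$. Finally, by (3.4),
$$\|J_iv'\|=\int\sigma|v'|\le\int\sigma|u|=\|x\|.\qquad∎$$

**Proposition 3.2.** *Let $\|x\|\le1$ and $Qx\in K$, and let $n\le N$ be such that $g_n\in D[0,V_k)$. Then there is $t\in\Lambda_k$ with*
$$\|T_tx-g_n\|\le\frac{\|g_n\|_1}{k}+\frac3N+2\|x-P_{j+1}x\|.$$

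**Proof.** Put $y=Qx$. Let $i$ be a steering block of the stage for which $p=p_i$ satisfies (3.3), and let $t=c_i$. Then
$$S_ty-g_n=J_iy+\bigl(p*y-R_h(p*y)\bigr)+\bigl(R_h(p*y)-S_ag_n\bigr)+J_jg_n.$$
The first term has norm $\int\sigma|y|\le1/N$. The second lies in $D[h,2h)$, so by (2.2) its norm is at most $2m_{j+1}^{-9}\mu\le1/N$. The third has norm at most $1/N$ by (3.3) and the choice of $\mu$. The fourth has norm $\|g_n\|_1/k$ by (3.1). Now apply Proposition 3.1. ∎

## 4. Every nonzero vector can be steered

It remains to show that the hypothesis $Qx\in K$ of Proposition 3.2 holds often enough. In this section $k$ is fixed. We add the subscript $N$ to the objects $Q$ and $K$ of stage $(N,k)$, and write $j(N)$ and $m(N)$ for its $j$ and $m$.

**Proposition 4.1.** *If $\|x\|=1$, then $Q_Nx\in K_N$ for infinitely many $N$.*

The lower bound in the definition of $K_N$ involves only $E_Nx:=R_bQ_Nx$. Since $R_bJ_ju=-u$ for $u\in D[0,V_k)$, we have
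$$E_Nx=P_{j(N)}x-w_N,\qquad\text{where } w_N=\sum_{i\in I\cup\{j(N)\}}u_i(x)\in D[0,V_N). \tag{4.1}$$
In particular, $\|E_Nx\|_1\le m(N)\|x\|$.

### 4.1. A lower bound in norm

**Lemma 4.2.** *If $x\ne0$, then $\|E_Nx\|_1>m(N)^{-4}$ for infinitely many $N$.*

**Proof.** Assume the contrary. By (2.1), $\|E_Nx\|\le m(N)^{-3}$ for all large $N$.

Since $w_N\in D[0,V_N)$, its expansion has no terms in the blocks $i\ge\nu_N$. So, by (4.1), the expansions of $E_Nx$ and of $x$ agree in the blocks $\nu_N\le i<j(N)$. These include all the return blocks of round $N$ whose level exceeds $k$. Let $s_N$ be the sum of $\|u_i(x)\|_1$ over these return blocks. By (3.1), for large $N$,
$$s_N\le N\|E_Nx\|\le m(N)^{-2}.$$

A return block $i\ge j(N)$ either has level at most $k$, in which case $u_i(x)\in D[0,V_k)$, or has level greater than $k$ and belongs to a round $N'>N$. Hence, by (2.1) and (3.1), for large $N$,
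$$\|w_N\|\le k\,m_{\nu_k}\|x-P_{j(N)}x\|+m(N)\sum_{N'>N}s_{N'}\le k\,m_{\nu_k}\|x-P_{j(N)}x\|+\sum_{N'>N}2^{-N'}.$$
This tends to $0$, so $E_Nx\to x$ in $X$ by (4.1). But $\|E_Nx\|\to0$, and therefore $x=0$. ∎

### 4.2. From discrete to continuous time

For $G=\mathbb Z$, Proposition 4.1 follows at once from Lemma 4.2. For $G=\mathbb R$, a function with a large norm may oscillate rapidly and have a very small primitive. We will therefore apply Lemma 4.2 to an average of $x$ along its orbit. For this we need to know that $E_N$ almost commutes with short translations.

**Lemma 4.3.** *Let $G=\mathbb R$ and $0\le t\le1$. Then for every $x\in X$,*
$$\|E_NT_tx-R_bS_tE_Nx\|_1\le4m(N)^{-7}\|x\|.$$

**Proof.** We drop $N$ from the notation. The map $E$ coincides with $R_b$ on $D[0,c_{j+1})$. It vanishes on the ramp vectors of all blocks $n>j$, and on the slot vectors of all blocks $n>j$ that are not in $I$. We may assume that $x$ is a ramp vector or a slot vector of a block $n$.

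If $n\le j$, then $x$ and $S_tx$ lie in $D[0,c_{j+1})$, so $ES_tx=R_bS_tx=R_bS_tEx$.

Let $x$ be a ramp vector with $n>j$. Then $Ex=0$ and $S_tx=r+S_{c_n}v$, where $r$ is a ramp vector of block $n$ and $v\in D[0,1)$. By the choice of $c_n$,
$$m_n^{10}\|v\|_1\le\int W_n|S_tx|\le2\|x\|.$$
So, by Lemma 2.2(a),
$$\|ES_tx\|_1\le m\|S_{c_n}v\|\le4m\,m_n^{-8}\|x\|\le4m^{-7}\|x\|.$$

Finally, let $x=J_nu$ with $n>j$. Write $S_tu=u'+u''$ with $u'\in D[0,\ell_n)$ and $u''\in D[\ell_n,\ell_n+1)$. Then
$$S_tx=J_nu'+S_{c_n}u''-p_n*u''.$$
The second term is a ramp vector of block $n+1$, and the third is a ramp vector of block $\beta(n)$. If $n\notin I$, then $\beta(n)>j$, so $E$ annihilates all three terms as well as $x$. If $n\in I$, then $p_n*u''=u''\in D[0,b+1)$, and
$$ES_tx=-u'-R_bu''=-R_bS_tu=R_bS_tEx.\qquad∎$$

**Proof of Proposition 4.1.** If $G=\mathbb Z$, put $\tau=1$ and $x'=x$. If $G=\mathbb R$, choose $\tau\in(0,1]$ so small that $x'=\int_0^\tau T_tx\,dt$ is nonzero. In both cases
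$$\bigl\|E_Nx'-R_b(1_{[0,\tau)}*E_Nx)\bigr\|_1\le4m(N)^{-7}.$$
Indeed, the left-hand side vanishes in the first case, and in the second we integrate the estimate of Lemma 4.3.

Let $Y=\mathbf 1*Q_Nx$. Then $R_b(1_{[0,\tau)}*E_Nx)=R_b(Y-S_\tau Y)$, and this function has $L^1$-norm at most $2\|R_bY\|_1$. Applying Lemma 4.2 to $x'$, we find infinitely many $N$ for which
$$2\|R_bY\|_1\ge m(N)^{-4}-4m(N)^{-7}\ge2m(N)^{-5}.$$
Since also $\|Q_Nx\|_1\le\mu$, we have $Q_Nx\in K_N$ for these $N$. ∎

### 4.3. Conclusion of the proof

**Proof of Theorem 0.2.** The space $X$ is isometric to $L^1(G_+)$, and $\|T_t\|\le\pi(t)$ by Proposition 2.1. Let $\Lambda\in\mathcal L$ and $x\ne0$; we may assume that $\|x\|=1$.

Given $n$ and $\varepsilon>0$, choose $k$ such that $\Lambda_k=\Lambda$, $g_n\in D[0,V_k)$ and $\|g_n\|_1/k<\varepsilon$. By Proposition 4.1 there is $N\ge\max\{n,k\}$ with
$$Q_Nx\in K_N\qquad\text{and}\qquad\frac3N+2\|x-P_{j(N)+1}x\|<\varepsilon.$$
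Proposition 3.2 then gives $t\in\Lambda$ with $\|T_tx-g_n\|<2\varepsilon$. As the $g_n$ are dense in $X$, so is the $\Lambda$-orbit of $x$. ∎

## 5. Applications

### 5.1. Arbitrary bounds and slow growth

Given positive numbers $B_1,B_2,\dots$, define $\pi(0)=1$ and
$$\pi(n)=\min\{B_{n_1}\cdots B_{n_s}:\ n_1+\dots+n_s=n\}.$$
This is a weight, and an operator satisfies $\|T^n\|\le B_n$ for all $n\ge1$ if and only if it satisfies $\|T^n\|\le\pi(n)$ for all $n$. From Theorem 0.1 we get:

**Theorem 5.1.** *Let $\Lambda\subseteq\mathbb N$. There is an operator $T$ on $\ell^1$ with $\|T^n\|\le B_n$ for all $n\ge1$, and with $\{T^nx:n\in\Lambda\}$ dense for every $x\neq0$, if and only if $\sup_{n\in\Lambda}\pi(n+r)=\infty$ for every $r\ge0$.*

For monotone bounds no restriction on the set of times remains. (For $G=\mathbb Z$, compare the results on $\ell^2$ in [H2].)

**Theorem 5.2.** *Let $\rho\colon G_+\to(1,\infty)$ be nondecreasing and unbounded, and let $\mathcal L$ be a nonempty countable family of unbounded subsets of $G_+$. There is a semigroup on $L^1(G_+)$ with $\|T_t\|\le\rho(t)$ for which the $\Lambda$-orbit of $x$ is dense for all $\Lambda\in\mathcal L$ and all $x\ne0$.*

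**Proof.** Let $\pi(0)=1$, and for $t>0$ let $\pi(t)$ be the infimum of $\rho(t_1)\cdots\rho(t_s)$ over all representations $t=t_1+\dots+t_s$ with positive $t_i\in G$. Then $\pi$ is a weight and $\pi\le\rho$. A product of $s$ factors is at least $\rho(0)^s$, and it is also at least $\rho(\lfloor t/s\rfloor)$. Hence $\pi(t)\to\infty$, every unbounded set is admissible, and Theorem 0.2 applies. ∎

For instance, there is a semigroup on $L^1[0,\infty)$ with $\|T_t\|\le\log\log(t+20)$ such that $\{T_{\tau p}x:p\text{ prime}\}$ is dense for every rational $\tau>0$ and every $x\ne0$.

### 5.2. Semigroups bounded on a given set of times

For $E\subseteq G_+$, let $\ell_E(t)$ be the least number of elements of $E\cup[0,1]$, repetitions allowed, whose sum is $t$. We put $\ell_E(0)=0$.

**Theorem 5.3.** *Let $E,\Lambda\subseteq G_+$. If $\ell_E$ is bounded on $\Lambda+r$ for some $r\in G_+$, then no semigroup on a nonzero space with $\sup_{t\in E}\|T_t\|<\infty$ has a dense $\Lambda$-orbit. Otherwise, for every $C>1$ there is a semigroup on $L^1(G_+)$ with $\|T_t\|\le C$ for all $t\in E$, for which the $\Lambda$-orbit of every nonzero vector is dense.*

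**Proof.** For $C>1$ the function $C^{\ell_E}$ is a weight. It is at most $C$ on $E$, and $\Lambda$ is admissible for it if and only if $\ell_E$ is unbounded on every $\Lambda+r$. A semigroup that is bounded on $E$ satisfies $\|T_t\|\le C^{\ell_E(t)}$ for some $C>1$. Both assertions now follow from Theorem 0.1. ∎

**Corollary 5.4.** *Let $\Lambda=\{t_1<t_2<\dots\}\subset G_+$ be unbounded, let $r_n$ and $s_n$ be positive numbers tending to infinity, and let $C>1$. There is a semigroup on $L^1(G_+)$ for which the $\Lambda$-orbit of every nonzero vector is dense, and*
$$\|T_t\|\le C\qquad\text{whenever } t_n+r_n\le t\le t_{n+1}/s_n \text{ for some } n.$$

**Proof.** Let $E$ be the union of the intervals $[t_n+r_n,\,t_{n+1}/s_n]$, and fix $r$. For large $n$, the elements of $E\cup[0,1]$ that do not exceed $t_n+r$ are at most $\max\{1,\max_{i<n}t_{i+1}/s_i\}$, which is $o(t_n)$. Hence $\ell_E(t_n+r)\to\infty$, and Theorem 5.3 applies. ∎

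Take, for example, $t_n=2^{n^2}$ and $r_n=s_n=n$. We obtain an operator on $\ell^1$ whose powers have norm at most $C$ on a set of exponents of logarithmic density $1$, although $\{T^{2^{n^2}}x:n\ge1\}$ is dense for every $x\ne0$. For each $q\ge2$, the number $qt_n$ lies in $E$ for all large $n$. So the weight $C^{\ell_E}$ violates (0.2) for every $q\ge2$. The same can be arranged for any prescribed sequence with $t_{n+1}/t_n\to\infty$, by taking $r_n=t_n$ and $s_n=(t_{n+1}/t_n)^{1/2}$.

### 5.3. The individual operators of a semigroup

A theorem of Conejero, Müller and Peris [CMP] says that if $\{T_tx:t\ge0\}$ is dense for a strongly continuous semigroup, then $\{T_{n\tau}x:n\in\mathbb N\}$ is dense for every $\tau>0$. The set $[0,\infty)$ is admissible for every unbounded weight. Combining this with Theorem 0.1, we obtain:

**Theorem 5.5.** *Let $\pi$ be a weight on $[0,\infty)$. There is a strongly continuous semigroup on $L^1[0,\infty)$ with $\|T_t\|\le\pi(t)$, such that no operator $T_\tau$, $\tau>0$, has a nontrivial closed invariant subset, if and only if $\pi$ is unbounded.*

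## Bibliography

[Cl] Claude (Anthropic), A counterexample to the invariant subspace problem on $\ell^2$, preprint, Hexagon 2612.00240 (2026).

[CMP] J. A. Conejero, V. Müller and A. Peris, Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup, *Journal of Functional Analysis* **244** (2007), 342–348.

[Do] W. F. Donoghue, The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation, *Pacific Journal of Mathematics* **7** (1957), 1031–1035.

[E] P. Enflo, On the invariant subspace problem for Banach spaces, *Acta Mathematica* **158** (1987), 213–313.

[GR] S. Grivaux and M. Roginskaya, A general approach to Read's type constructions of operators without non-trivial invariant closed subspaces, *Proceedings of the London Mathematical Society* **109** (2014), 596–652.

[H1] A Hilbert space counterexample to the invariant subset problem, preprint, arXiv:2612.17942.

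[H2] Hilbert space operators with prescribed power bounds and no non-trivial closed invariant subsets, preprint, arXiv:2612.37598.

[H3] The invariant subspace problem for contractions of spectral radius one, preprint, arXiv:2612.20257.

[R1] C. J. Read, A short proof concerning the invariant subspace problem, *Journal of the London Mathematical Society* **34** (1986), 335–348.

[R2] C. J. Read, The invariant subspace problem for a class of Banach spaces, 2: hypercyclic operators, *Israel Journal of Mathematics* **63** (1988), 1–40.

[T] E. C. Titchmarsh, The zeros of certain integral functions, *Proceedings of the London Mathematical Society* **25** (1926), 283–302.
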